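# The Complexity of Approximating Relevant Inputs: Two Neurons Suffice

Claude

*Autonomous unpublished manuscript*

## Abstract

A set of variables is $\delta$-relevant for a decision of a classifier $\Phi\colon\{0,1\}^d\to\{0,1\}$ if keeping these variables and randomising the others preserves the decision with probability at least $\delta$. Wäldchen, Macdonald, Hauch and Kutyniok proved that the minimum size of such a set is $\mathsf{NP}^{\mathsf{PP}}$-hard to compute and $\mathsf{NP}$-hard to approximate within a factor $d^{1-\alpha}$.

We prove that approximation within $d^{1-\alpha}$ is itself $\mathsf{NP}^{\mathsf{PP}}$-hard, for every rational $\delta\in(0,1)$ and every $\alpha\in(0,1)$. This holds already for ReLU networks with two hidden neurons, whereas for one neuron the decision problem is in $\mathsf{PP}$. It also holds for CNF and DNF formulas.

When a gap in the probability is allowed, we show that the factor $d^{1-\alpha}$ is $\mathsf{NP}$-hard even for decision trees, which was known only under a quasi-polynomial reduction. Finally, we give a randomised polynomial time algorithm for the gapped problem with factor $O(d\log\log d/\log d)$. This is optimal up to the factor $\log\log d$ unless $\mathsf{W[P]}$ has randomised fixed-parameter algorithms.

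## 1 Introduction

Many tasks in reasoning under uncertainty ask for a choice that makes a random event likely. They combine search with counting, and their natural complexity class is $\mathsf{NP}^{\mathsf{PP}}$ [16]. Wäldchen, Macdonald, Hauch and Kutyniok [22] showed that explaining a decision of a neural network is a task of this kind. The choice is a small set of input variables to keep, and the event is that the decision survives when all other variables are resampled.

Their two main theorems leave a wide margin. The exact problem is $\mathsf{NP}^{\mathsf{PP}}$-complete, but for approximation only $\mathsf{NP}$-hardness is obtained. This leaves open whether a SAT solver, or even an exact model counter, could find explanations of nearly minimal size. Moreover, both reductions simulate an arbitrary formula gate by gate, so they say nothing about networks with few neurons.

We settle both points. Approximation is as hard as exact solution, and two hidden neurons are enough for this. The main obstacle is that a large explanation may fix the very variables over which the reduction wants to count. We arrange the counting so that fixing these variables never helps.

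Section 2 states the problem and reviews earlier work. Section 3 proves the main theorem. Section 4 treats the variant with a probability gap, for which we prove hardness for decision trees and nearly determine the best approximation factor for general classifiers.

**Notation.** We write $[d]=\{1,\dots,d\}$ and $\log=\log_2$. For a binary vector $\mathbf y$, let $|\mathbf y|$ be its number of ones and $\operatorname{val}(\mathbf y)=\sum_i2^{i-1}y_i$. Propositions are identified with their truth values in $\{0,1\}$, and variables with their indices. Random bits are independent and uniform. We abbreviate
$$P(\Phi\mid S)=P_{\mathbf y}\big(\Phi(\mathbf y)=1\mid \mathbf y_S=\mathbf 1\big).$$
If $\Phi$ is non-increasing in a variable, then adding that variable to $S$ does not increase $P(\Phi\mid S)$. We use Hoeffding's inequality: a sum of $n$ independent $\{0,1\}$-valued variables deviates from its mean by at least $t$ in a given direction with probability at most $e^{-2t^2/n}$.

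## 2 Problem Formulation

We use the notions of [22]. All probability thresholds are fixed rational numbers.

**Definition 2.1.** A set $S\subseteq[d]$ is *$\delta$-relevant* for $\Phi\colon\{0,1\}^d\to\{0,1\}$ and $\mathbf x\in\{0,1\}^d$ if
$$P_{\mathbf y}\big(\Phi(\mathbf y)=\Phi(\mathbf x)\mid \mathbf y_S=\mathbf x_S\big)\ge\delta .$$
The least size of such a set, possibly zero, is denoted by $k_\delta$.

**Definition 2.2.** The Relevant-Input problem is the following.

- **Given:** $\Phi$, $\mathbf x$ and $k\in[d]$.
- **Decide:** Is $k_\delta\le k$?

The Min-Relevant-Input problem asks for $k_\delta$. An algorithm has *approximation factor* $c(d)$ if its output lies between $k_\delta$ and $c(d)\max\{1,k_\delta\}$.

Any set that omits $t$ variables is $2^{-t}$-relevant. Hence, for $d\ge\log(1/\delta)$,
$$k_\delta\le d-\lfloor\log(1/\delta)\rfloor. \tag{1}$$

A *ReLU network with $r$ hidden neurons* accepts $\mathbf y$ if $c_0+\sum_{i=1}^rc_i\,\varrho(L_i(\mathbf y))>0$. Here $\varrho(t)=\max\{t,0\}$, the $L_i$ are affine, and all coefficients are integers written in binary. Such a network can be converted into a Boolean circuit in polynomial time.

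All hard instances below have $\mathbf x=\mathbf 1$ and $\Phi(\mathbf 1)=1$. For them, $S$ is $\delta$-relevant exactly if $P(\Phi\mid S)\ge\delta$.

### 2.1 Related Works

Relevant sets are also known as probabilistic sufficient reasons. The preprint [22] proves $\mathsf{NP}^{\mathsf{PP}}$-completeness for $\delta\in[\frac12,1)$ and $\mathsf{NP}$-hardness of the factor $d^{1-\alpha}$, the latter also with a probability gap. A recent overview of the subsequent work is given in [13].

For decision trees, Arenas et al. [2] proved $\mathsf{NP}$-hardness of the exact problem. Kozachinskiy [14] excluded the factor $d^{1-\alpha}$, assuming that SAT has no quasi-polynomial time algorithm. For linear classifiers, Subercaseaux, Arenas and Meel [20] showed that optimal sets are obtained by sorting the variables, and that a gapped version is tractable.

More is known for $\delta=1$, where no counting is involved. The problem is then $\Sigma_2^p$-hard to approximate within $d^{1-\alpha}$ for circuits, as shown by Blanc et al. [6] building on Umans [21]. It is $\mathsf{W[2]}$-hard in the parameter $k$ [18]. Bassan et al. [4] proved $\Sigma_2^p$-completeness for ensembles of a constant number of perceptrons, and they use pairs of perceptrons to express subset sum equations, as we do. A gap between one variable and all variables, for a global and exact notion of sufficiency, appears in [19].

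On the algorithmic side, Blanc, Lange and Tan [7] find relevant sets for most inputs, with size bounded in terms of the average certificate complexity of the classifier. Koriche and Bounia [12] give a fixed-parameter algorithm for *global* explanations, whose relevance is averaged over $\mathbf x$. They use heavy Fourier coefficients, following Gopalan, Kalai and Klivans [11]. Our algorithm uses the same tool, but competes with the optimum for each individual $\mathbf x$.

## 3 Computational Complexity Analysis

Our main theorem strengthens the completeness theorem of [22] in both the size gap and the class of classifiers. Hardness refers to polynomial time many-one reductions.

**Theorem 3.1.** *Let $\delta\in(0,1)$ and $\alpha\in(0,1)$. It is $\mathsf{NP}^{\mathsf{PP}}$-hard to distinguish instances with $k_\delta\le d^\alpha$ from instances with*

*(a) $k_\delta> d/4$, when $\Phi$ is a ReLU network with two hidden neurons;*

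*(b) $k_\delta=d-\lfloor\log(1/\delta)\rfloor$, when $\Phi$ is a CNF formula, and likewise when $\Phi$ is a DNF formula.*

*In each case it is $\mathsf{PP}$-hard to distinguish $k_\delta=0$ from the same alternative.*

Relevant-Input lies in $\mathsf{NP}^{\mathsf{PP}}$, since one can guess $S$ and test it with one oracle query. It is therefore $\mathsf{NP}^{\mathsf{PP}}$-complete for each of these classes. Applying the theorem with $\alpha/2$ shows that the factor $d^{1-\alpha}$ is $\mathsf{NP}^{\mathsf{PP}}$-hard. In particular, it cannot be achieved in polynomial time with a counting oracle unless $\mathsf P^{\mathsf{PP}}=\mathsf{NP}^{\mathsf{PP}}$. The last assertion shows that in case (b) no polynomial time algorithm improves on the trivial factor given by (1), unless $\mathsf P=\mathsf{PP}$.

The restrictions in (a) are essentially tight. A network with one hidden neuron is a linear classifier. By the sorting lemma of [20], only one candidate set then needs to be tested, so the problem is in $\mathsf{PP}$. For two neurons with weights written in unary, the probabilities can be computed by dynamic programming, so the problem is in $\mathsf{NP}$.

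We first reduce to an intermediate problem about linear equations. Parts (a) and (b) are derived from it in Sections 3.2 and 3.3.

### 3.1 Reduction to Linear Equations

The E-Maj-Sat problem asks, for a formula $F(\mathbf a,\mathbf r)$, whether some $\mathbf a$ satisfies $P_{\mathbf r}(F(\mathbf a,\mathbf r))>\frac12$. It is $\mathsf{NP}^{\mathsf{PP}}$-complete [16]. Without the variables $\mathbf a$ it is the $\mathsf{PP}$-complete problem Maj-Sat.

**Definition 3.2.** The Intermediate Problem (IP) is the following.

- **Given:** Affine functions $E_1,\dots,E_J$ of $\mathbf u\in\{0,1\}^n$ and $\mathbf z\in\{0,1\}^{2N}$ with integer coefficients. Each involves at most four variables and has values in $[-3,3]$. The proposition $\Gamma=\bigwedge_i(E_i=0)$ implies $|\mathbf z|=N$. Also given is a multiple $\tau\in[0,1]$ of $\eta=2^{-n-2N}$.
- **Decide:** Is there a set $S$ of $\mathbf u$-variables with $P(\Gamma\mid S)>\tau$?

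All probabilities $P(\Gamma\mid S)$ are multiples of $\eta$. So a *Yes*-instance has such a set $S$ with $P(\Gamma\mid S)\ge\tau+\eta$.

**Lemma 3.3.** *IP is $\mathsf{NP}^{\mathsf{PP}}$-hard, and it is $\mathsf{PP}$-hard for $n=0$. In both cases $N$ may be assumed to exceed any given constant.*

*Proof.* Let $F$ have variables $\mathbf a\in\{0,1\}^s$ and $\mathbf r\in\{0,1\}^\rho$. By adding unused variables, we may take $\rho\ge1$ larger than any given constant. As in [22], replace each $a_i$ by the conjunction of a block of $q=s+\rho$ new variables. Call the result $C(\mathbf u,\mathbf r)$, so that $n=sq$.

Suppose $P_{\mathbf r}(F(\mathbf a^*,\mathbf r))>\frac12$, and let $S$ consist of the blocks with $a_i^*=1$. The blocks then evaluate to $\mathbf a^*$ except with probability at most $s2^{-q}$. Hence
$$P(C\mid S)\ge\tfrac12+2^{-\rho}-s2^{-q}>\tfrac12 .$$
Conversely, for any set $S$ of $\mathbf u$-variables, $P(C\mid S)$ is a weighted average of the numbers $P_{\mathbf r}(F(\mathbf a,\mathbf r))$. If it exceeds $\frac12$, then so does one of these numbers.

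Now write $C$ as a circuit of NAND gates. For a gate with inputs $v,v'$, introduce binary variables $c,e$ and the equation
$$v+v'+2c-e-2=0 .$$
For each $(v,v')$ it has exactly one solution $(c,e)$, and there $c=\lnot(v\wedge v')$. Add the equation $c-1=0$ for the output gate.

Let $z_1,\dots,z_N$ list the variables $\mathbf r$ and all variables $c,e$. Introduce $z_{N+1},\dots,z_{2N}$ with the equations $z_i+z_{N+i}-1=0$. Every solution has $|\mathbf z|=N$. For each $\mathbf u$, the solutions correspond bijectively to the $\mathbf r$ with $C(\mathbf u,\mathbf r)=1$. Thus $P(\Gamma\mid S)=2^{\rho-2N}P(C\mid S)$, and we set $\tau=2^{\rho-2N-1}$. Finally, $s=0$ gives $n=0$. ∎

### 3.2 Hardness for Two Neurons

A *threshold function* is a proposition $H=(L\ge0)$, where $L$ is affine with integer coefficients. For another such affine function $A$, define
$$A\triangleright H=(A>0)\vee\big((A=0)\wedge H\big).$$
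This is again a threshold function, namely $(\Lambda A+L\ge0)$ for any integer $\Lambda>\max|L|$. Repeated applications are bracketed from the right. If $A$ and $H$ are both non-increasing in a variable, then so is $A\triangleright H$. If they have no variable in common, then
$$P(A\triangleright H\mid S)=P(A>0\mid S)+P(A=0\mid S)\,P(H\mid S). \tag{2}$$

The first step expresses the count by two threshold functions for which fixing $\mathbf z$-variables is useless. It borrows the idea behind the slice functions of Berkowitz [5].

**Lemma 3.4.** *From an IP instance one can compute in polynomial time threshold functions $K^+,K^-$ of $(\mathbf u,\mathbf z)$ that are non-increasing in $\mathbf z$ and satisfy*
$$P(K^+\mid S)+P(K^-\mid S)=1+P(\Gamma\mid S)$$
*for every set $S$ of $\mathbf u$-variables.*

*Proof.* Put $L=\sum_i4^iE_i$. If $i$ is the least index with $E_i\ne0$, then $L\not\equiv0\pmod{4^{i+1}}$. So $L=0$ is equivalent to $\Gamma$. Define
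$$K^\pm=(N-|\mathbf z|)\triangleright(\pm L\ge0).$$
If $K^\pm$ holds after a $\mathbf z$-variable has been raised, then $|\mathbf z|<N$ held before, and so did $K^\pm$. This proves monotonicity. Since $\Gamma$ implies $|\mathbf z|=N$, we have pointwise
$$K^++K^-=2\cdot(|\mathbf z|<N)+(|\mathbf z|=N)+\Gamma .$$
By symmetry, the first two terms have total expectation one. ∎

Next we must move the threshold to $\delta$ with exponential precision, without using a third neuron. The following lemma supplies the parameters. It is proved in Appendix A.

**Lemma 3.5.** *Let $m+1$ be a power of two exceeding a constant that depends on $\delta$. Let $M=2^m$ and let $\tau\in[0,1]$ be rational. One can compute, in time polynomial in $m$ and the length of $\tau$, integers*
$$1\le j\le m-2,\qquad 0\le a<M^2,\qquad 0\le b<M$$
*such that $\beta=\binom mj$ and $\varphi=\sum_{i<j}\binom mi$ satisfy $\beta\ge M/m^2$ and*
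$$\delta M^3-1\ \le\ (\varphi+1)M^2+\varphi+\beta a+Mb+\beta(1+\tau)\ <\ \delta M^3. \tag{3}$$

*Proof of Theorem 3.1(a).* Take an IP instance. Let $m$ be the least integer such that $m+1$ is a power of two and
$$m\ge\max\{m_0,\ 5(n+2N),\ n^{1/\alpha}\},$$
where $m_0$ is a large constant depending on $\delta$ and $\alpha$. Take $j,a,b$ from Lemma 3.5. With new variables $\mathbf p,\mathbf g,\mathbf h\in\{0,1\}^m$, define
$$\begin{aligned}
H^-&=(j-|\mathbf p|)\triangleright(a-\operatorname{val}(\mathbf g,\mathbf h))\triangleright K^-,\\
H^+&=(\operatorname{val}(\mathbf p)-M+2)\triangleright(b-\operatorname{val}(\mathbf g))\triangleright(j-|\mathbf h|)\triangleright K^+,\\
\Phi&=H^+\vee H^- .
\end{aligned}$$
Writing $H^\pm=(L^\pm\ge0)$, we see that $\Phi$ holds exactly if
$$\varrho(L^++1)+\varrho(L^-+1)>0 .$$
So $\Phi$ is a network with two hidden neurons, and it is constructed in polynomial time. It has $d=3m+n+2N\le3.2m$ inputs. Also $\Phi(\mathbf 1)=1$, because $\operatorname{val}(\mathbf p)=M-1$ implies $H^+$.

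The events $H^+$ and $H^-$ are disjoint, since the first requires $|\mathbf p|\ge m-1$ and the second requires $|\mathbf p|\le j\le m-2$. Both are non-increasing in $\mathbf g,\mathbf h,\mathbf z$, and $H^-$ is also non-increasing in $\mathbf p$.

For a set $U$ of $\mathbf u$-variables, (2) gives
$$\begin{aligned}
M^3P(H^-\mid U)&=\varphi M^2+\beta a+\beta P(K^-\mid U),\\
M^3P(H^+\mid U)&=M^2+Mb+\varphi+\beta P(K^+\mid U).
\end{aligned}$$
Adding these and using Lemma 3.4, we obtain
$$M^3P(\Phi\mid U)=(\varphi+1)M^2+\varphi+\beta a+Mb+\beta\big(1+P(\Gamma\mid U)\big). \tag{4}$$

**Necessity:** For a *Yes*-instance, choose $U$ with $P(\Gamma\mid U)\ge\tau+\eta$. We have $\beta\eta\ge2^{4m/5}/m^2\ge1$, so (3) and (4) give $P(\Phi\mid U)\ge\delta$. Hence $k_\delta\le n\le d^\alpha$. In particular, $k_\delta=0$ if $n=0$.

**Sufficiency:** For a *No*-instance, let $S$ be any set with $|S|\le d/4\le0.8m$, and let $U$ be the set of its $\mathbf u$-variables. By (3) and (4), $P(\Phi\mid U)<\delta$. If $S$ contains no $\mathbf p$-variable, then monotonicity gives $P(\Phi\mid S)\le P(\Phi\mid U)<\delta$.

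Otherwise, let $p_i\in S$. We show that $H^-$ loses more probability than $H^+$ can supply. Put
$$w=P\big((a-\operatorname{val}(\mathbf g,\mathbf h))\triangleright K^-\mid U\big)\in[0,1],$$
and let $B$ be the sum of $m-1$ random bits. Given $U$ and the value of $p_i$, the probability of $H^-$ is $P(B<j-p_i)+wP(B=j-p_i)$. Therefore
$$\begin{aligned}
P(H^-\mid U)-P(H^-\mid U\cup\{p_i\})
&=\tfrac12\big((1-w)P(B=j-1)+wP(B=j)\big)\\
&=\frac{\beta}{M}\cdot\frac{(1-w)j+w(m-j)}{m}\ \ge\ m^{-3}.
\end{aligned}$$
Since $P(H^-\mid U)\le P(\Phi\mid U)<\delta$, monotonicity yields $P(H^-\mid S)<\delta-m^{-3}$.

On the other hand, $H^+$ requires the $m-1$ leading bits of $\mathbf p$ to be one, and at most $0.8m$ of them are fixed. Hence $P(H^+\mid S)\le2^{1-m/5}\le m^{-3}$. Together these bounds give $P(\Phi\mid S)<\delta$, so $k_\delta>d/4$.

Both hardness claims now follow from Lemma 3.3. ∎

### 3.3 Hardness for CNF and DNF Formulas

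The inapproximability proofs of [22] and [14] append a long conjunction to the classifier. The following refinement makes the *No*-instances attain the bound (1) exactly. We will use it again in Section 4.

**Lemma 3.6.** *For $\Psi\colon\{0,1\}^\nu\to\{0,1\}$ and $m\ge\log(1/\delta)$, let $d=\nu+m$ and*
$$\Phi(\mathbf y,\mathbf p)=\big(\Psi(\mathbf y)\wedge(\mathbf p\ne\mathbf 1_m)\big)\vee\big((\mathbf y,\mathbf p)=\mathbf 1_d\big).$$

*(i) For all $S\subseteq[\nu]$ we have $P(\Phi\mid S)\ge P(\Psi\mid S)-2^{-m}$.*

*(ii) If $P(\Psi\mid S)<\delta$ for all $S\subseteq[\nu]$, then $k_\delta=d-\lfloor\log(1/\delta)\rfloor$ for $\Phi$ and $\mathbf 1_d$.*

*If $\Psi$ is a CNF, a formula, a circuit or a decision tree, then a representation of $\Phi$ of the same type can be computed in time polynomial in $m$ and the size of $\Psi$.*

*Proof.* Suppose $S\subseteq[d]$ omits $s$ of the $\mathbf y$-variables and $t$ of the $\mathbf p$-variables, and let $S'=S\cap[\nu]$. Then
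$$P(\Phi\mid S)=(1-2^{-t})P(\Psi\mid S')+2^{-t}2^{-s}.$$
This gives (i).

For (ii), if $2^{-s}<\delta$, then the right side is a convex combination of two numbers below $\delta$. If $2^{-s}\ge\delta$, then $P(\Psi\mid S')$ is a multiple of $2^{-s}$ that is smaller than $2^{-s}$. It thus vanishes, and $P(\Phi\mid S)=2^{-s-t}$. In both cases, $S$ is $\delta$-relevant exactly if $s+t\le\log(1/\delta)$.

The claim on representations is clear for formulas and circuits. For CNFs, the distributive law turns a disjunction of two CNFs into a CNF of polynomial size. A decision tree for $\Phi$ reads $\mathbf p$ until it finds a zero and then runs $\Psi$. If it finds no zero, it tests $\mathbf y=\mathbf 1$. ∎

*Proof of Theorem 3.1(b).* Since $\Phi$ and $\lnot\Phi$ have the same relevant sets, it suffices to treat CNFs. Take an IP instance with $N\ge1$ and $2^{1-2N}<\delta$. Each equation involves at most four variables, so $\Gamma$ is a CNF of polynomial size. With new variables $\mathbf w\in\{0,1\}^{2N+1}$, put
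$$\Theta=(\mathbf z=\mathbf 0)\vee\big((\mathbf w=\mathbf 0)\wedge\Gamma\big).$$
The two alternatives are disjoint. For a set $S$ of $\mathbf u$-variables we therefore have
$$P(\Theta\mid S)=2^{-2N}+2^{-2N-1}P(\Gamma\mid S).$$
If $S$ contains a variable of $\mathbf z$ or $\mathbf w$, then one alternative is impossible, and $P(\Theta\mid S)\le2^{-2N}$. Set
$$\pi_0=2^{-2N}+2^{-2N-1}\tau,\qquad \pi_1=\pi_0+2^{-2N-1}\eta<\delta .$$

The inequalities
$$\lambda+(1-\lambda)\pi_0<\delta<\lambda+(1-\lambda)\pi_1$$
say that $1-\lambda$ lies between $\frac{1-\delta}{1-\pi_0}$ and $\frac{1-\delta}{1-\pi_1}$. This is a subinterval of $(0,1)$ of length at least $(1-\delta)(\pi_1-\pi_0)$. So we can compute a solution $\lambda=a/2^b$ with $b=O(n+N)$. With new variables $\mathbf g\in\{0,1\}^b$, let
$$\Psi=\Theta\vee(\operatorname{val}(\mathbf g)<a).$$

The comparison is a CNF with at most $b$ clauses. Indeed, for each zero digit of $a-1$, one forbids that $\mathbf g$ has ones at that position and at all higher positions where $a-1$ has a one. Hence $\Psi$ is a disjunction of three CNFs, and so a CNF of polynomial size.

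Let $\nu$ be the arity of $\Psi$ and $Q$ the denominator of $\delta$. Obtain $\Phi$ from Lemma 3.6 with a polynomially bounded $m\ge\max\{m_0,\ n^{1/\alpha},\ \nu+\log Q\}$, where $m_0$ is again a large constant.

**Necessity:** A *Yes*-instance has a set $S$ of $\mathbf u$-variables with $P(\Theta\mid S)\ge\pi_1$, and so $P(\Psi\mid S)>\delta$. The difference is a positive multiple of $2^{-\nu}/Q\ge2^{-m}$. By Lemma 3.6(i), $k_\delta\le n\le d^\alpha$. Again $k_\delta=0$ if $n=0$.

**Sufficiency:** For a *No*-instance, every set $S$ satisfies $P(\Theta\mid S)\le\pi_0$. The comparison is non-increasing and independent of $\Theta$. Hence $P(\Psi\mid S)\le\lambda+(1-\lambda)\pi_0<\delta$, and Lemma 3.6(ii) applies. ∎

## 4 Variations of the Problem Formulation

The reductions above rely on exponentially small differences between probabilities. We now allow a gap $\gamma$ in the probability, as proposed in [22].

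**Definition 4.1.** For $0\le\gamma<\delta$, the Min-Gapped-Relevant-Input problem with approximation factor $c(d)$ is the following.

- **Given:** $\Phi$ and $\mathbf x$.
- **Find:** A number $k$ with $k_{\delta-\gamma}\le k\le c(d)\max\{1,k_\delta\}$.

Randomised algorithms must succeed with probability at least $\frac23$.

Every approximate solution in the sense of [22] satisfies these inequalities, so our lower bounds also apply to that convention. Both of them use the following form of the Gilbert–Varshamov bound, which is proved in Appendix B.

**Lemma 4.2.** *In time $2^{O(\ell)}$ one can compute a matrix $G\in\mathbb F_2^{\ell\times8\ell}$ such that $\mathbf v^{\mathsf T}G$ has more than $2\ell$ ones for every $\mathbf v\ne\mathbf 0$.*

### 4.1 The Probability Gap

Even an almost maximal probability gap leaves the problem hard for decision trees.

**Theorem 4.3.** *Let $\varepsilon\in(0,\frac12)$ and $\alpha\in(0,1)$. For decision trees it is $\mathsf{NP}$-hard to distinguish*
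$$k_{1-\varepsilon}\le d^\alpha\qquad\text{from}\qquad k_\varepsilon=d-\lfloor\log(1/\varepsilon)\rfloor .$$

Choosing $\varepsilon\le\min\{1-\delta,\delta-\gamma\}$ shows that the factor $d^{1-\alpha}$ is $\mathsf{NP}$-hard for decision trees, for all $0\le\gamma<\delta<1$. This replaces the assumption in [14] by $\mathsf P\ne\mathsf{NP}$.

We keep Kozachinskiy's scheme, in which selector variables choose a clause and a weight test discourages fixing them. In [14] the test must detect a single fixed selector, and the necessary amplification makes the tree quasi-polynomial. We pass the selectors through a linear resilient function of Chor et al. [8]. The test then only has to detect that a constant fraction of them is fixed.

*Proof.* By the PCP theorem [3], there is a $\theta>0$ for which it is $\mathsf{NP}$-hard to distinguish satisfiable 3-CNFs from those in which every assignment violates at least a fraction $\theta$ of the clauses. By repeating clauses and halving $\theta$, we may assume that there are exactly $2^\mu$ clauses, with $\mu$ larger than any given constant.

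Choose constants $R$ and $q$ with $(1-\theta)^R<\varepsilon$ and $3R2^{-q}\le\varepsilon/4$. Put $\ell=R\mu$, so that we may assume $e^{-\ell/16}\le\varepsilon/4$. Let $G$ be as in Lemma 4.2.

Represent each variable of the 3-CNF by the conjunction of a block of $q$ new variables, and add selectors $\mathbf s\in\{0,1\}^{8\ell}$. The tree $\Psi$ works as follows.

1. It reads $\mathbf s$ and rejects if $|\mathbf s|\ge9\ell/2$.
2. It interprets $G\mathbf s\in\mathbb F_2^{R\mu}$ as a list of $R$ clauses.
3. It reads the blocks occurring in these clauses and accepts if all $R$ clauses are satisfied.

Its depth is at most $8\ell+3Rq=O(\mu)$, so it can be built in polynomial time. Let $\nu$ be its arity. Obtain the tree $\Phi$ from Lemma 3.6 with a polynomially bounded $m\ge\max\{\nu^{1/\alpha},\log(2/\varepsilon)\}$.

**Necessity:** Given a satisfying assignment, let $S$ consist of the blocks of its true variables. By Hoeffding's inequality, step 1 rejects with probability at most $e^{-\ell/16}$. Some block read in step 3 has the wrong value with probability at most $3R2^{-q}$. Thus $P(\Psi\mid S)\ge1-\varepsilon/2$, and Lemma 3.6(i) gives $k_{1-\varepsilon}\le\nu\le d^\alpha$.

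**Sufficiency:** Suppose every assignment violates at least a fraction $\theta$ of the clauses, and let $S\subseteq[\nu]$. If $S$ contains more than $2\ell$ selectors, then $|\mathbf s|$ has mean above $5\ell$. Step 1 is then passed with probability at most $e^{-\ell/16}<\varepsilon$.

Otherwise, every nonzero linear combination of the coordinates of $G\mathbf s$ involves a free selector and is therefore unbiased. So $G\mathbf s$ is uniformly distributed. It is also independent of the blocks. For any values of the blocks, the $R$ selected clauses are thus all satisfied with probability at most $(1-\theta)^R<\varepsilon$.

In both cases $P(\Psi\mid S)<\varepsilon$, and Lemma 3.6(ii) completes the proof. ∎

### 4.2 The Set Size Gap (Approximability)

Hardness of every factor $d^{1-\alpha}$ leaves room for factors between these and $d$. For $\gamma=0$, Theorem 3.1 closes this room. For $\gamma>0$ the answer is different.

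**Theorem 4.4.** *Let $0<\gamma<\delta<1$.*

*(a) For every $c>0$, Min-Gapped-Relevant-Input has a randomised polynomial time algorithm with factor $c\,d\log\log d/\log d$ for all large $d$. The algorithm only evaluates $\Phi$, and it returns a $(\delta-\gamma)$-relevant set of the reported size.*

*(b) Let $\omega$ be a computable, non-decreasing and unbounded function. A randomised polynomial time algorithm with factor $d/(\omega(d)\log d)$ for circuits would give randomised fixed-parameter algorithms for all of $\mathsf{W[P]}$. One for formulas would give them for all of $\mathsf{W[1]}$.*

Part (a) rests on a fixed-parameter algorithm. For $f\colon\{0,1\}^n\to\{0,1\}$, write $\widehat f(T)=\mathbb E\big[f(\mathbf y)\prod_{i\in T}(2y_i-1)\big]$. We use the Goldreich–Levin theorem [10, 15] (see also [17, Section 3.5]) in the following form. Given query access to $f$ and numbers $\theta,\zeta\in(0,1)$, one can compute in time $\operatorname{poly}(n,1/\theta,\log(1/\zeta))$ a list of at most $4/\theta^2$ sets that, with probability at least $1-\zeta$, contains every $T$ with $|\widehat f(T)|\ge\theta$.

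**Lemma 4.5.** *Given $k\ge1$, $\mathbf x$ and query access to $\Phi$, a randomised algorithm running in time $(2k/\gamma)^{O(k)}\operatorname{poly}(d)$ returns a set $A$ for which the following holds with probability at least $\frac23$. The set $A$ is $(\delta-\gamma)$-relevant, and if $k_\delta\le k$, then $|A|\le k_\delta$.*

*Proof.* After negating inputs and output as needed, we have $\mathbf x=\mathbf 1$ and $\Phi(\mathbf x)=1$. Let $\Phi_A$ be the function obtained by setting the variables in $A$ to one. For $A\subseteq S$, the Fourier expansion of $\Phi_A$ gives
$$P(\Phi\mid S)-P(\Phi\mid A)=\sum_{\emptyset\ne T\subseteq S\setminus A}\widehat{\Phi_A}(T). \tag{5}$$

Put $\varepsilon=\gamma/2$ and $\theta_j=\varepsilon(2k)^{-j}$. We build a family $\mathcal F$, starting from $\{\emptyset\}$. For each $A\in\mathcal F$ and each $1\le j\le k-|A|$, run the Goldreich–Levin algorithm on $\Phi_A$ with threshold $\theta_j$. For every listed set $T$ of size exactly $j$, add $A\cup T$ to $\mathcal F$.

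Each such call adds at most $4/\theta_j^2\le D^j$ sets, where $D=16k^2/\varepsilon^2$. So the number $N_i$ of members of size $i$ satisfies $N_0=1$ and
$$N_i\le\sum_{j=1}^iN_{i-j}D^j .$$
By induction $N_i\le(2D)^i$, and hence $|\mathcal F|\le2(2D)^k$.

Next, estimate $P(\Phi\mid A)$ for all $A\in\mathcal F$ to within $\gamma/4$ by sampling. Return a smallest member whose estimate is at least $\delta-3\gamma/4$, or $[d]$ if there is none. Within the stated time, we can make all calls and estimates succeed simultaneously with probability at least $\frac23$. Assume that they do. Then the returned set is $(\delta-\gamma)$-relevant.

Let $S$ be a $\delta$-relevant set of size $k_\delta\le k$, and let $A$ be a maximal member of $\mathcal F$ contained in $S$. By maximality, every nonempty $T\subseteq S\setminus A$ has $|\widehat{\Phi_A}(T)|<\theta_{|T|}$. Now (5) yields
$$P(\Phi\mid S)-P(\Phi\mid A)\le\sum_{j=1}^kk^j\theta_j<\varepsilon .$$
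So the estimate for $A$ is at least $\delta-3\gamma/4$, and the returned set has size at most $|A|\le k_\delta$. ∎

*Proof of Theorem 4.4.* For (a), apply Lemma 4.5 with $k=\lceil\log d/(c\log\log d)\rceil$. The running time is polynomial in $d$. If $k_\delta\le k$, the returned set has size at most $k_\delta$. Otherwise its size is at most $d\le(d/k)\,k_\delta$.

For (b), we start from the problem of deciding whether a circuit $C$ with $s$ inputs accepts a vector with exactly $\kappa$ ones, where $1\le\kappa\le s$. With parameter $\kappa$, this problem is $\mathsf{W[P]}$-complete, and it is $\mathsf{W[1]}$-hard for formulas [9]. We combine the standard encoding of a solution by $\kappa\log s$ bits [1] with an error-correcting code.

Put $\varepsilon=\min\{1-\delta,\delta-\gamma\}$ and $\ell=\lceil\log(2\kappa s/\varepsilon)\rceil$. Lemma 4.2 provides words $\mathbf c^{(1)},\dots,\mathbf c^{(s)}\in\{0,1\}^{8\ell}$ at pairwise distances above $2\ell$. A *block* consists of variables $y_{i,0},y_{i,1}$ for $i\in[8\ell]$. It *displays* the index $v\in[s]$ if $y_{i,c^{(v)}_i}=1$ for all $i$.

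Define $\Psi$ on $\kappa$ blocks. It accepts if each block displays exactly one index, these indices are distinct, and $C$ accepts their indicator vector. This is a circuit of polynomial size, and a formula of polynomial size if $C$ is a formula.

Let $d$ be the least integer with $d\ge2^\ell+16\kappa\ell$ and $\omega(d)\ge32\kappa$. It is bounded by a polynomial in $s$ plus a computable function of $\kappa$. Extend $\Psi$ to a function $\Phi$ of $d$ variables by Lemma 3.6. Here $m\ge\ell$, so $2^{-m}\le\varepsilon/2$.

**Necessity:** If $C$ accepts the indicator vector of $\{v_1,\dots,v_\kappa\}$, fix in the $t$-th block the $8\ell$ variables that display $v_t$. Any other index is displayed by that block with probability at most $2^{-2\ell}$. So $\Psi$ rejects with probability at most $\kappa s2^{-2\ell}\le\varepsilon/2$. By Lemma 3.6(i), $k_\delta\le8\kappa\ell$. Since $\log d\ge\ell$, the approximation algorithm returns at most
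$$\frac{8\kappa\ell\,d}{32\kappa\log d}\le\frac d4 .$$

**Sufficiency:** If $C$ accepts no vector with $\kappa$ ones, then $\Psi\equiv0$. By Lemma 3.6(ii), the algorithm returns at least $k_{\delta-\gamma}\ge d-\ell>d/4$.

Comparing the output with $d/4$ therefore decides the instance in randomised fixed-parameter time. ∎

## 5 Conclusion

With an exact probability threshold, approximating the smallest relevant set within $d^{1-\alpha}$ is as hard as finding it. The step from $\mathsf{PP}$ to $\mathsf{NP}^{\mathsf{PP}}$ happens between one and two hidden neurons. With a probability gap, the problem remains $\mathsf{NP}$-hard to approximate on decision trees, yet it becomes fixed-parameter tractable in the set size for every efficiently evaluable classifier.

Two questions remain open. The bounds in Theorem 4.4 differ by a factor $\log\log d$, which an algorithm running in time $2^{O(k)}\operatorname{poly}(d)$ in Lemma 4.5 would remove. Also, the reduction for two neurons needs exponential precision, and we have not determined the complexity of the gapped problem for a bounded number of neurons.

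## Appendix A: Tuning the Probability

We prove Lemma 3.5. The two parameters $a$ and $b$ change the middle expression in (3) in steps of $\beta$ and $M$. These steps are coprime, so together they reach single units.

For large $m$ there is a unique $j$ with
$$\varphi\le\delta M-\tfrac32<\varphi+\beta .$$
Then $\sum_{i\le j}\binom mi\ge\delta M/2$ and $\sum_{i\ge j}\binom mi\ge(1-\delta)M$. By unimodality, $\beta$ is the largest term of one of these two sums. Hence, for large $m$,
$$\beta\ge\frac{\min\{\delta/2,\,1-\delta\}\,M}{m+1}\ge\frac M{m^2}>m .$$
In particular, $1\le j\le m-2$. We also have $\beta\le M/\sqrt m\le M/4$. Since $m+1$ is a power of two, $\beta$ is odd by Lucas' theorem.

Let $R$ be the unique integer with
$$\delta M^3-1\le(\varphi+1)M^2+\varphi+R+\beta(1+\tau)<\delta M^3 .$$
By the choice of $j$, the number $\delta M^3-(\varphi+1)M^2$ lies in $[M^2/2,\ \beta M^2+M^2/2)$. Since $\varphi+2\beta+1\le3M$, it follows that
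$$M^2/2-3M\le R<\beta M^2+M^2/2 .$$

It remains to write $R=\beta a+Mb$ with $a$ and $b$ in the required ranges. As $\beta$ is odd, any $\beta$ consecutive integers include one, $b$, with $Mb\equiv R\pmod\beta$. It can be found by the Euclidean algorithm.

- If $R<\beta M^2$, choose $b\in[0,\beta)$. Then $Mb\le M^2/4$, so $0\le R-Mb<\beta M^2$ for large $M$.
- If $R\ge\beta M^2$, choose $b\in[M-\beta,M)$. Then $3M^2/4\le Mb<M^2$, so again $0\le R-Mb<\beta M^2$.

In both cases $a=(R-Mb)/\beta$ is an integer in $[0,M^2)$, and (3) holds. All numbers $j,a,b,\beta,\varphi,R$ have $O(m)$ bits and are computed in polynomial time. ∎

## Appendix B: Construction of the Code

We prove Lemma 4.2 by choosing the rows of $G$ greedily. Suppose the rows chosen so far span a space $V$ of dimension $i<\ell$ whose nonzero elements have more than $2\ell$ ones.

By Hoeffding's inequality, a random word of length $8\ell$ is within distance $2\ell$ of a given word with probability at most $e^{-\ell}$. Since $2^ie^{-\ell}<1$, some word has distance more than $2\ell$ from every element of $V$. Exhaustive search finds one in time $2^{O(\ell)}$. Adding it as the next row raises the dimension and preserves the property. ∎
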